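\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}^u}
\newcommand{\Gauss}{{}_2F_1}
\newcommand{\Cl}{{}_3F_2}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Universal convexity and prestarlikeness]{Characterization of universally convex
and universally prestarlike shifted hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sugawa, Wang and Wu gave sufficient conditions for $f(z)=z\,\Gauss(a,b;c;z)$ to be
universally convex on $\C\setminus[1,+\infty)$. We find all complex parameters for which
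this holds. More generally, for every $\alpha<1$ we give a necessary and sufficient
condition for $f$ to be universally prestarlike of order $\alpha$. The proofs rest on a
determination of the functions $\Cl$ with positive parameters whose logarithmic derivative
is the Cauchy transform of a positive measure on the slit.
\end{abstract}
\maketitle

\section{Introduction and main results}

Write $(a)_n=a(a+1)\cdots(a+n-1)$ and $(a)_0=1$. If no $c_i$ is zero or a negative integer,
the series
$$
{}_{q+1}F_q(a_1,\dots,a_{q+1};c_1,\dots,c_q;z)
=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_{q+1})_n}{(c_1)_n\cdots(c_q)_n\,n!}\,z^n
$$
converges in the unit disk $\D$ and continues analytically to $\Lambda=\C\setminus[1,+\infty)$.
Our reference for these functions is \cite[Chapters 15, 16]{NIST}. The subject of this paper
is the shifted hypergeometric function $f(z)=z\,\Gauss(a,b;c;z)$.

An analytic function $f$ is \emph{normalized} if $f(0)=0$ and $f'(0)=1$. Following
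Ruscheweyh, Salinas and Sugawa \cite{RSS}, a normalized function on $\Lambda$ is called
\emph{universally convex} if it is univalent with convex image on each disk or half-plane
$\Omega$ with $0\in\Omega\subset\Lambda$. The best result known to us on universal convexity
of shifted hypergeometric functions is due to Sugawa, Wang and Wu.

\begin{Thm}[{\cite[Theorem 1.4]{SWW}}]\label{A}
Let $0<a\le b\le c$. Then $z\,\Gauss(a,b;c;z)$ is universally convex if $b\le1$ and $c\ge2$,
or if $a<1$, $a+b\ge1$ and $1+a+b-ab\le c\le2$.
\end{Thm}

Our first theorem replaces this by a necessary and sufficient condition.

\begin{thm}\label{thm:convex}
Let $a,b,c\in\C$ with $c\ne0,-1,-2,\dots$, and suppose that $f(z)=z\,\Gauss(a,b;c;z)$ is
neither $z$ nor $z/(1-z)$. Then $f$ is universally convex if and only if $a,b,c$ are real
and, with $a\le b$, one of the following holds:
\begin{enumerate}
\item[(I)] $0<a\le b\le1$ and $c\ge1+a+b-ab$;
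\item[(II)] $a=1\le b\le c$ and $c\ge2$.
\end{enumerate}
\end{thm}

The two excluded functions are of course universally convex. The theorem shows that the
hypothesis $a+b\ge1$ in Theorem \ref{A} can be dropped, and that the only other functions
missed there are those in (II). (Sufficiency of (II) is a quick consequence of a theorem of
K\"ustner; see Lemma \ref{lem:2F1}.) For example, when $a=b=1/4$, Theorem \ref{A} requires
$c\ge2$, while the exact condition is $c\ge23/16$.

Universal convexity is one member of a scale of properties. Let $*$ denote the Hadamard product
and put $D^\beta f=z(1-z)^{-\beta}*f$. A normalized function $f$ on $\D$ is \emph{prestarlike of
order $\alpha<1$} if $D^{2-2\alpha}f$ is starlike of order $\alpha$, and \emph{of order $1$} if
$\Re[f(z)/z]>1/2$. A normalized function $f$ on $\Lambda$ is \emph{universally prestarlike of
order $\alpha$}, written $f\in\RR_\alpha$, if $\lambda^{-1}f(\lambda z/(1-\rho z))$ is prestarlike
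of order $\alpha$ whenever $\lambda\ne0$, $0\le\rho\le1$ and $\lambda z/(1-\rho z)$ maps $\D$ into
$\Lambda$.

Let $\T$ be the class of functions $\int_0^1(1-tz)^{-1}d\mu(t)$, where $\mu$ is a probability
measure on $[0,1]$. Let $\LL$ be the class of functions
\begin{equation}\label{eq:L}
u(z)=\exp\int_{(0,1]}\log\frac1{1-tz}\,d\nu(t),\qquad z\in\Lambda,
\end{equation}
where $\nu$ is a finite positive measure, and put $\gamma(u)=\nu((0,1])$.

\begin{Thm}[\cite{RSS}]\label{B}
Let $f$ be a normalized analytic function on $\Lambda$.
\begin{enumerate}
\item For $\alpha<1$ and $\beta=2-2\alpha$, we have $f\in\RR_\alpha$ if and only if
$u=D^\beta f/z$ belongs to $\LL$ and $\gamma(u)\le\beta$. Also, $f\in\RR_1$ if and only if $f/z\in\T$.
\item $\RR_\alpha\subset\RR_{\alpha'}$ for $\alpha\le\alpha'\le1$.
\item $\RR_0$ and $\RR_{1/2}$ consist of the universally convex and the universally starlike
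functions, respectively.
\end{enumerate}
\end{Thm}

Part (2) is inherited from the corresponding inclusion for prestarlike functions on $\D$
(see \cite{Rus}). For shifted hypergeometric functions, Sugawa and Wang settled the orders
$\alpha=1$ and $\alpha=1/2$.

\begin{Thm}[{\cite[Theorems 3.1, 3.2, 5.2]{SW}}]\label{C}
Let $a,b,c\in\C$ with $c\ne0,-1,-2,\dots$, and suppose that $F=\Gauss(a,b;c;z)$ is not of the
form $(1-z)^{-k}$ with $0\le k\le1$. Then $F\in\T$ if and only if $a,b,c$ are real and, with
$a\le b$, satisfy $0<a\le1$ and $c\ge a+\max\{0,b-1\}$. In that case $zF$ is universally
starlike if and only if $b\le c$.
\end{Thm}

Our second theorem settles every order.

\begin{thm}\label{thm:pre}
Let $a,b,c\in\C$ with $c\ne0,-1,-2,\dots$, let $\alpha<1$, and put $\beta=2-2\alpha$.
Then $f(z)=z\,\Gauss(a,b;c;z)$ is universally prestarlike of order $\alpha$ if and only if,
after interchanging $a$ and $b$ if necessary, one of the following holds:
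\begin{enumerate}
\item[(i)] $f(z)=z$ or $f(z)=z/(1-z)$;
\item[(ii)] $f(z)=z(1-z)^{-k}$ with $0<k<1$, and $\beta\le1$;
\item[(iii)] $a=1\le b<c$ and $\beta\le c$;
\item[(iv)] $0<a\le b$, $a<\min\{1,c\}$, and
\begin{equation}\label{eq:crit}
\min\{b,\beta\}\le\min\{1,c\},\qquad b+\beta\le c+1,\qquad S(\beta)\ge0,
\end{equation}
where
$$
S(\beta)=\sum_{n=0}^\infty\frac{(a)_n(1-b)_n(1-\beta)_n}{(n!)^2\,\Gamma(c+1-b-\beta+n)}.
$$
\end{enumerate}
\end{thm}

The series converges because $a<c$, and it terminates when $\beta$ is a positive integer.
For $\beta=1$, condition \eqref{eq:crit} reads $b\le c$. For $\beta=0$, Gauss's summation
formula turns it into $c\ge a+b-1$. These are the two conditions of Theorem \ref{C}.
If $a<1<b\le c$, then $f$ is universally starlike but has no smaller order. If
$a\le b<\min\{1,c\}$, we shall see that the admissible $\beta$ fill the interval $(0,\tau]$,
where $\tau$ is the only zero of $S$ between $\max\{1,c\}$ and $c+1-b$.

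Since $D^\beta f=z\,\Cl(a,b,\beta;c,1;z)$, we are led to ask when a function $\Cl$ belongs to
$\LL$. For $0<a_1<\min\{c_1,c_2\}$ put
$$
\Delta(a_1,a_2,a_3;c_1,c_2)=\sum_{n=0}^\infty
\frac{(a_1)_n(c_2-a_2)_n(c_2-a_3)_n}{(c_2)_n\,n!\,\Gamma(c_1+c_2-a_2-a_3+n)}.
$$
The terms are $O(n^{a_1-c_1-1})$. If $0<a_1,a_2<c_1\le c_2$, put
\begin{equation}\label{eq:tau}
\tau=\inf\{\beta>0:\Delta(a_1,a_2,\beta;c_1,c_2)<0\}.
\end{equation}

\begin{thm}\label{thm:3F2}
Let $0<a_1\le a_2\le a_3$ and $0<c_1\le c_2$, with no $a_j$ equal to any $c_i$.
Then $u=\Cl(a_1,a_2,a_3;c_1,c_2;z)$ belongs to $\LL$ if and only if $a_2<c_1$ and $a_3\le\tau$.
In that case $\gamma(u)=a_1$ and $c_2<\tau<c_1+c_2-a_2$.
\end{thm}

In particular, $zu$ is universally starlike exactly when, in addition, $a_1\le1$.
Sufficiency in the subrange $a_3\le c_2$ can also be deduced from K\"ustner's theorem and the
theorem of Ruscheweyh and Salinas \cite{RS} that $\RR_\alpha$ is closed under Hadamard products.
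The sharp bounds in Theorems \ref{thm:convex}(I) and \ref{thm:pre} require the range $a_3>c_2$.

We work with boundary values on the slit. For $\Gauss$ this approach was used in \cite{SW} and by
Dyachenko and Karp \cite{DK}, who computed the imaginary part of ratios of Gauss functions there.
We derive a formula of this kind for $\Cl$. An induction that raises one parameter in unit steps
then gives both the sign of the imaginary part and the absence of zeros in $\Lambda$.
The range problems of \cite{SWW} are not considered here.

\section{Some lemmas}

We start with elementary properties of $\LL$. Note first that
\begin{equation}\label{eq:nz}
\int_0^1(1-tz)^{-\beta}d\mu(t)\ne0\qquad(z\in\Lambda,\ 0<\beta\le1)
\end{equation}
for every probability measure $\mu$ on $[0,1]$. Indeed, the argument of the integrand stays
between $0$ and $-\beta\arg(1-z)$, and so in an interval of length less than $\pi$.

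\begin{lem}\label{lem:L}
Let $u\in\LL$ be given by \eqref{eq:L}.
\begin{enumerate}
\item $u>0$ on $(-\infty,1)$, and
$$
\lim_{x\to+\infty}\frac{\log u(-x)}{\log x}=-\gamma(u),\qquad
\lim_{x\to1^-}\frac{\log u(x)}{\log(1-x)}=-\nu(\{1\}).
$$
\item $\Im(\bar uu')\ge0$ in the upper half-plane.
\item If $\beta>0$ and $\beta\ge\gamma(u)$, then $\beta u+zu'$ has no zeros in $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by dominated convergence, and (2) from $u'/u=\int t(1-tz)^{-1}d\nu(t)$.
For (3), the function $\beta+zu'/u=\beta-\gamma(u)+\int(1-tz)^{-1}d\nu(t)$ is $\beta$ times a
member of $\T$, so \eqref{eq:nz} applies.
\end{proof}

For a hypergeometric function we write $s=\sum c_i-\sum a_j$.

\begin{lem}\label{lem:mass}
Let $u={}_{q+1}F_q$, $q\in\{1,2\}$, have positive parameters, and suppose that $a_*=\min a_j$
differs from $c_*=\min c_i$. If $u\in\LL$, then
$$
a_*<c_*,\qquad\gamma(u)=a_*,\qquad\nu(\{1\})=\max\{-s,0\}.
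$$
In particular $-s\le a_*$, with equality only if $u=(1-z)^{-a_*}$.
\end{lem}

\begin{proof}
Mellin inversion of the Barnes integral \cite[16.5.1]{NIST} gives
$$
\int_0^\infty x^{w-1}u(-x)\,dx=\frac{\prod\Gamma(c_i)}{\prod\Gamma(a_j)}\cdot
\frac{\Gamma(w)\prod\Gamma(a_j-w)}{\prod\Gamma(c_i-w)},\qquad0<w<a_*.
$$
The left side is positive. If $c_*<a_*$, the right side would vanish at $w=c_*$. Hence
$a_*<c_*$, and the right side tends to $+\infty$ as $w\to a_*^-$. By Lemma \ref{lem:L}(1), the
integral is finite and continuous for $0<w<\gamma(u)$ and diverges for $w>\gamma(u)$.
Thus $\gamma(u)=a_*$.

The Taylor coefficients of $u$ are asymptotic to a positive multiple of $n^{-s-1}$. So, as
$x\to1^-$, $u(x)$ is comparable to $(1-x)^s$ if $s<0$ and grows at most logarithmically if
$s\ge0$. Lemma \ref{lem:L}(1) now gives $\nu(\{1\})$.
\end{proof}

The sufficiency part of the next lemma is due to K\"ustner.

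\begin{lem}\label{lem:2F1}
Let $0<p\le q$ and $p<r$. Then $u=\Gauss(p,q;r;z)$ belongs to $\LL$ if and only if $q\le r$.
In that case $\gamma(u)=p$.
\end{lem}

\begin{proof}
If $q\le r$, then $1+zu'/(pu)=\Gauss(p+1,q;r;z)/\Gauss(p,q;r;z)$ belongs to $\T$ by
\cite[Theorem 1.5]{Kus}. Integration gives $u\in\LL$. Conversely, if $u\in\LL$, then
Lemma \ref{lem:mass} gives $\gamma(u)=p$ and $p+q-r\le p$.
\end{proof}

In the rest of this section, $u=\Cl(a_1,a_2,a_3;c_1,c_2;z)$ has positive parameters.

\begin{lem}\label{lem:mono}
Suppose that $\min a_j<\min c_i$ and $u\in\LL$. If one of the $a_j$ is replaced by a smaller
positive number, the resulting function still belongs to $\LL$.
\end{lem}

\begin{proof}
By symmetry we may lower $a_3$. For $g=z\,\Cl(a_1,a_2,1;c_1,c_2;z)$ we have
$D^\beta g=z\,\Cl(a_1,a_2,\beta;c_1,c_2;z)$. Lemma \ref{lem:mass} gives $\gamma(u)\le a_3$, so
$g\in\RR_{1-a_3/2}$. Now apply Theorem \ref{B}(2) and then Theorem \ref{B}(1).
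\end{proof}

With $\theta=z\,d/dz$, the function $u$ satisfies
\begin{equation}\label{eq:ode}
P(\theta)u=zQ(\theta)u,\quad P(\theta)=\theta(\theta+c_1-1)(\theta+c_2-1),\quad
Q(\theta)=\prod_{j=1}^3(\theta+a_j).
\end{equation}
Hence it continues analytically across $(1,+\infty)$ from either side. Put
$u_\pm(x)=u(x\pm i0)$ and
$$
W(x)=\frac{u_-u_+'-u_+u_-'}{2i}=\Im\big(\overline{u_+}\,u_+'\big),\qquad x>1.
$$
By Lemma \ref{lem:L}(2), $W\ge0$ whenever $u\in\LL$. The following is a partial converse.

\begin{lem}\label{lem:Cauchy}
If $u$ has no zeros in $\Lambda$ and $W>0$ on $(1,+\infty)$, then $u\in\LL$. Moreover, for some
$p\ge0$,
\begin{equation}\label{eq:Cauchy}
\frac{u'(z)}{u(z)}=\frac p{1-z}+\frac1\pi\int_1^\infty\frac{W(x)}{|u_+(x)|^2}\,\frac{dx}{x-z}.
\end{equation}
\end{lem}

\begin{proof}
Since $W>0$, the functions $u_\pm$ do not vanish. So $g=u'/u$ is analytic in $\Lambda$ and
continuous up to both edges of $(1,+\infty)$, and $\Im g(x+i0)=W/|u_+|^2$.

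The points $1$ and $\infty$ are regular singular points of \eqref{eq:ode} with real exponents.
At each of them, the local expansion of $u$ therefore has a single leading term, a real power
times a power of a logarithm, and the expansion may be differentiated termwise. Hence, uniformly
in $\Lambda$, $g(z)=O(1/z)$ as $z\to\infty$ and $(1-z)g(z)$ has a limit $p$ as $z\to1$.
We have $p\ge0$ because $g>0$ on $(0,1)$.

Apply Cauchy's formula on $\{\zeta\in\Lambda:\varepsilon<|\zeta-1|<R\}$ and let
$\varepsilon\to0$ and $R\to\infty$. This gives \eqref{eq:Cauchy}. The integral converges absolutely
because its integrand is positive for $z=0$. The substitution $t=1/x$ now gives
$g(z)=\int_{(0,1]}t(1-tz)^{-1}d\nu(t)$ with $\nu\ge0$. By monotone convergence,
$\nu((0,1])=\lim_{x\to+\infty}xg(-x)<\infty$. Integration yields \eqref{eq:L}.
\end{proof}

Next we expand $W$ at infinity. Below, $\{j,k,l\}=\{1,2,3\}$. The Wronskian identity
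\eqref{eq:Darling} is a classical one of the type found by Darling and Bailey
(see \cite[\S10.3]{Bai}); we include its proof.

\begin{lem}\label{lem:W}
Suppose that no two of $a_1,a_2,a_3$ differ by an integer. Then
$$
W(x)=x^{-c_1-c_2}(x-1)^{s-1}\sum_{l=1}^3C_l\,g_l(x),\qquad x>1,
$$
where
\begin{align*}
g_l(x)&=x^{a_l}\,\Cl(1-a_l,c_1-a_l,c_2-a_l;1+a_j-a_l,1+a_k-a_l;1/x),\\
C_l&=\frac{\pi\,\Gamma(c_1)^2\Gamma(c_2)^2\,\Gamma(a_l-a_j)\Gamma(a_l-a_k)}
{\Gamma(a_j)\Gamma(a_k)\Gamma(a_l)^2\prod_{i=1}^2\Gamma(c_i-a_j)\Gamma(c_i-a_k)}.
\end{align*}
\end{lem}

\begin{proof}
Let $y_j(x)=x^{-a_j}(1+O(1/x))$ be the real Frobenius solutions of \eqref{eq:ode} at infinity.
The connection formula \cite[16.8.8]{NIST} gives $u_+=\sum_jA_je^{i\pi a_j}y_j$, where
$$
A_j=\frac{\Gamma(c_1)\Gamma(c_2)\Gamma(a_k-a_j)\Gamma(a_l-a_j)}
{\Gamma(a_k)\Gamma(a_l)\Gamma(c_1-a_j)\Gamma(c_2-a_j)}.
$$
Hence
$$
xW(x)=\sum_{j<k}A_jA_k\sin\pi(a_k-a_j)\,(y_j\,\theta y_k-y_k\,\theta y_j).
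$$
By the reflection formula, $A_jA_k(a_j-a_k)\sin\pi(a_k-a_j)=C_l$. It remains to prove that
\begin{equation}\label{eq:Darling}
w:=y_j\,\theta y_k-y_k\,\theta y_j=(a_j-a_k)\,x^{1-c_1-c_2}(x-1)^{s-1}g_l(x).
\end{equation}

Write $P(\theta)-xQ(\theta)=r_0\theta^3+r_1\theta^2+r_2\theta+r_3$, so that $r_0=1-x$ and
$r_1=c_1+c_2-2-x\sum a_j$. Put $v=\theta y_j\,\theta^2y_k-\theta y_k\,\theta^2y_j$.
The differential equation gives
$$
r_0v=r_0\theta^2w+r_1\theta w+r_2w,\qquad r_0\theta v+r_1v=r_3w.
$$
The function $E=x^{2-c_1-c_2}(x-1)^{s-2}$ satisfies $r_0\theta E=-r_1E$. Define $h$ by
$w=r_0Eh$. The first equation becomes $v=E[\theta^2(r_0h)-\theta(r_1h)+r_2h]$, and the second
then becomes
$$
\theta^3(r_0h)-\theta^2(r_1h)+\theta(r_2h)-r_3h=0,
$$
that is, $P(-\theta)h=Q(-\theta)(xh)$. Thus $w=x^{1-c_1-c_2}(x-1)^{s-1}g$, where $g=-xh$ solves
$$
(\theta-1)(\theta-c_1)(\theta-c_2)g=x(\theta-a_1)(\theta-a_2)(\theta-a_3)g.
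$$
By the form of $y_j$ and $y_k$, the function $x^{-a_l}g$ is a power series in $1/x$ with constant
term $a_j-a_k$. Comparing coefficients in the last equation gives $g=(a_j-a_k)g_l$.
\end{proof}

\section{Proofs of the main results}

We first put $W$ in a form from which its sign can be read. Let
$\mathbf F(A,B;C;z)=\Gauss(A,B;C;z)/\Gamma(C)$, which is entire in $A,B,C$.
Fix $0<a_1<\min\{c_1,c_2\}$, put $\sigma=c_1+c_2-a_2-a_3$, and define, for $x,y>0$,
\begin{align*}
H(y)&=y^{c_2}\,\mathbf F(c_2-a_2,c_2-a_3;\sigma;1-y),\\
G(x)&=\frac1{\Gamma(a_1)}\int_0^1H(xt)\,t^{-a_1-1}(1-t)^{a_1-1}dt.
\end{align*}
The function $H$ solves a second order equation whose exponents at $y=0$ are $c_1$ and $c_2$.
By \cite[15.8.4, 15.8.10]{NIST}, $H(y)=O(y^{\min\{c_1,c_2\}}|\log y|)$ as $y\to0$, locally uniformly
in $(a_2,a_3)\in\C^2$. Hence $G(x)$ is jointly continuous in $(x,a_2,a_3)$ and entire in $(a_2,a_3)$.

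Termwise integration, justified by absolute convergence, gives
\begin{equation}\label{eq:G1}
G(1)=\frac{\Gamma(c_2-a_1)}{\Gamma(c_2)}\,\Delta(a_1,a_2,a_3;c_1,c_2).
\end{equation}
By Euler's transformation, $H$ and $G$ are symmetric in $c_1,c_2$. Consequently
\emph{the sign of $\Delta$ does not change when $c_1$ and $c_2$ are interchanged}.

\begin{prop}\label{prop:W}
Let $0<a_1<\min\{c_1,c_2\}$ and $a_2,a_3>0$. Then
\begin{equation}\label{eq:W}
W(x)=K\,x^{-c_1-c_2}(x-1)^{s-1}G(x),\qquad x>1,
\end{equation}
where
$$
K=\frac{\pi\,\Gamma(c_1)^2\Gamma(c_2)^2}
{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)\Gamma(c_1-a_1)\Gamma(c_2-a_1)}>0.
$$
Moreover, if $G_\beta$ denotes $G$ with $a_3=\beta$, then for every real $\beta$ and $x>1$,
\begin{equation}\label{eq:rec}
x^{-\beta}G_\beta(x)=G_\beta(1)+(\beta-c_1)(\beta-c_2)\int_1^xy^{-\beta-1}G_{\beta-1}(y)\,dy.
\end{equation}
\end{prop}

\begin{proof}
Assume first that $\max a_j<\kappa<\min c_i$ for some $\kappa$, and put
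$N=\prod_{i=1}^2\Gamma(c_i-a_2)\Gamma(c_i-a_3)$. Barnes' integral \cite[15.6.7]{NIST} reads
$$
NH(y)=\frac1{2\pi i}\int_{\Re w=\kappa}
\Gamma(w-a_2)\Gamma(w-a_3)\Gamma(c_1-w)\Gamma(c_2-w)\,y^w\,dw.
$$
Fubini's theorem and the beta integral give
\begin{equation}\label{eq:MB}
NG(x)=\frac1{2\pi i}\int_{\Re w=\kappa}
\frac{\Gamma(c_1-w)\Gamma(c_2-w)}{\Gamma(w)}\prod_{j=1}^3\Gamma(w-a_j)\,x^w\,dw.
\end{equation}
This is a Meijer $G$-function. Suppose that no two $a_j$ differ by an integer. For $x>1$ the
integral is the sum of the residues at $w=a_l-n$, $n\ge0$ (see \cite[\S16.17]{NIST}), so
$$
NG(x)=\sum_{l=1}^3
\frac{\Gamma(a_l-a_j)\Gamma(a_l-a_k)\Gamma(c_1-a_l)\Gamma(c_2-a_l)}{\Gamma(a_l)}\,g_l(x).
$$
The coefficient of $g_l$ equals $NC_l/K$. Hence Lemma \ref{lem:W} gives \eqref{eq:W} for a nonempty
open set of real pairs $(a_2,a_3)$. For fixed $x>1$, both $(u_-u_+'-u_+u_-')/2i$ and the right
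side of \eqref{eq:W} are entire in $(a_2,a_3)$. So \eqref{eq:W} holds in general.

Next apply $\theta-a_3$ to \eqref{eq:MB}. This replaces $\Gamma(w-a_3)$ by $\Gamma(w-a_3+1)$.
Taking the change of $N$ into account, we obtain
$(\theta-\beta)G_\beta=(c_1-\beta)(c_2-\beta)G_{\beta-1}$ for $a_2,\beta<\min c_i$.
Integration gives \eqref{eq:rec} for these values. Both sides of \eqref{eq:rec} are entire in
$(a_2,\beta)$, so it holds in general.
\end{proof}

The next proposition is the main step. No order between $a_1,a_2$ and $\beta$ is assumed.

\begin{prop}\label{prop:main}
Let $0<a_1,a_2<c_1\le c_2$. For $\beta>0$ put $u_\beta=\Cl(a_1,a_2,\beta;c_1,c_2;z)$ and
$\Delta(\beta)=\Delta(a_1,a_2,\beta;c_1,c_2)$. Let $\tau$ be as in \eqref{eq:tau}, and put
$\beta_0=c_1+c_2-a_2$.
\begin{enumerate}
\item $u_\beta\in\LL$ if and only if $\beta\le\tau$.
\item $c_2<\tau<\beta_0$.
\item If $c_1-a_2\le1$, then $\Delta>0$ on $(0,\tau)$ and $\Delta<0$ on $(\tau,\beta_0]$.
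\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: $G_\beta>0$ on $(0,+\infty)$ for all real $\beta\le c_2$.}
Here $\sigma=(c_1-a_2)+(c_2-\beta)>0$. For $0<y\le1$, the series defining $H(y)$ has nonnegative
terms and a positive first term. For $y>1$, Pfaff's transformation gives
$$
H(y)=y^{a_2}\,\mathbf F(c_2-a_2,c_1-a_2;\sigma;1-1/y)>0.
$$
Hence $G_\beta>0$. By \eqref{eq:G1}, $\Delta>0$ on $(0,c_2]$, and by continuity
$c_2<\tau\le+\infty$.

\emph{Step 2: $G_\beta>0$ on $(1,+\infty)$ for all real $\beta\le\tau$.}
We use induction on $\lceil\beta-c_2\rceil$, starting from Step 1. If $c_2<\beta\le\tau$, then
$G_\beta(1)\ge0$ by the definition of $\tau$ and continuity. Also $(\beta-c_1)(\beta-c_2)>0$, and
$G_{\beta-1}>0$ on $(1,+\infty)$ by the induction hypothesis. So \eqref{eq:rec} gives the claim.

\emph{Step 3: $u_\beta\in\LL$ for $0<\beta\le\tau$.}
By Step 2, \eqref{eq:W} and Lemma \ref{lem:Cauchy}, it suffices to show that $u_\beta$ has no zeros
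in $\Lambda$. We use induction on $\lceil\beta\rceil$. The numbers
$(a_1)_n(a_2)_n/[(c_1)_n(c_2)_n]$ are the moments of a probability measure $\mu$ on $[0,1]$, namely
the law of a product of two independent beta variables. Therefore
$u_\beta(z)=\int_0^1(1-tz)^{-\beta}d\mu(t)$, and \eqref{eq:nz} settles the case $\beta\le1$.

If $\beta>1$, then $u_{\beta-1}\in\LL$ by the induction hypothesis, and
$\gamma(u_{\beta-1})\le\beta-1$ by Lemma \ref{lem:mass}. Since
$$
(\beta-1)u_\beta=(\beta-1)u_{\beta-1}+zu_{\beta-1}',
$$
Lemma \ref{lem:L}(3) shows that $u_\beta$ has no zeros in $\Lambda$.

\emph{Step 4: $u_\beta\notin\LL$ for $\beta>\tau$.}
Choose $0<\beta'<\beta$ with $\Delta(\beta')<0$. By \eqref{eq:G1} and \eqref{eq:W}, the function
$W$ associated with $u_{\beta'}$ is negative for $x$ close to $1$. So $u_{\beta'}\notin\LL$, and
Lemma \ref{lem:mono} gives $u_\beta\notin\LL$. This completes the proof of (1).

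\emph{Step 5: proof of} (2).
Suppose that $\tau\ge\beta_0$. Then $u_{\beta_0}\in\LL$, and for this function $-s=a_1$.
Lemma \ref{lem:mass} forces $u_{\beta_0}=(1-z)^{-a_1}$. Comparing the coefficients of $z$ gives
$a_2\beta_0=c_1c_2$. This is impossible, since $c_1c_2-a_2\beta_0=(c_1-a_2)(c_2-a_2)>0$.

\emph{Step 6: proof of} (3).
Put $d=c_1-a_2\le1$ and $\beta=c_2+t$ with $0<t<d$. Then $\sigma=d-t$ and
$$
\Gamma(d-t)\Delta(\beta)=1-\sum_{n=1}^\infty\frac{(a_1)_n(c_2-a_2)_n}{(c_2)_n\,n!}\,\phi_n(t),
\qquad\phi_n(t)=\frac t{d-t}\prod_{k=1}^{n-1}\frac{k-t}{k+d-t}.
$$
Each $\phi_n$ is positive. Because $d\le1$, comparison with a telescoping sum gives
$$
\frac{\phi_n'(t)}{\phi_n(t)}
=\frac1t+\frac1{d-t}-\sum_{k=1}^{n-1}\Big(\frac1{k-t}-\frac1{k+d-t}\Big)
\ge\frac1t+\frac1{d-t}-\frac1{1-t}>0.
$$
So $\Gamma(d-t)\Delta(c_2+t)$ is strictly decreasing on $(0,d)$, and by (2) it vanishes at
$t=\tau-c_2$. Finally, at $\beta=\beta_0$ the term $n=0$ of $\Delta$ vanishes, the term $n=1$ is
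negative, and the other terms have the sign of $(-d)_n\le0$. Together with Step 1, this proves (3).
\end{proof}

\begin{prop}\label{prop:nec}
If $0<a_1<c_1<a_2\le a_3$ and $c_1\le c_2$, then $u=\Cl(a_1,a_2,a_3;c_1,c_2;z)$ does not belong
to $\LL$.
\end{prop}

\begin{proof}
Suppose that $u\in\LL$. Lemma \ref{lem:mass} gives $a_2+a_3\le c_1+c_2$, and so $a_3<c_2$.
By Lemma \ref{lem:mono} we may lower $a_2$ and $a_3$ so that
$$
a_1<c_1<a_2<a_3<\min\{c_1+1,c_2\}
$$
and no two $a_j$ differ by an integer. In Lemma \ref{lem:W} the term $C_3g_3(x)\sim C_3x^{a_3}$
then dominates as $x\to+\infty$. All gamma factors in $C_3$ are positive except for
$\Gamma(c_1-a_2)$, which is negative. Hence $W(x)<0$ for large $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3F2}]
If $u\in\LL$, then $a_1<c_1$ and $\gamma(u)=a_1$ by Lemma \ref{lem:mass}, and $a_2<c_1$ by
Proposition \ref{prop:nec}. When $a_2<c_1$, the remaining assertions are
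Proposition \ref{prop:main}(1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pre}]
Put $F=f/z$ and $u=D^\beta f/z=\Cl(a,b,\beta;c,1;z)$. By Theorem \ref{B}, $f\in\RR_\alpha$ if and only
if $u\in\LL$ and $\gamma(u)\le\beta$, and this implies $F\in\T$. By Theorem \ref{C} it is therefore
enough to treat the following three cases.

\emph{Case 1: $F=(1-z)^{-k}$ with $0\le k\le1$.}
Here $u=\Gauss(k,\beta;1;z)$. For $k=0$ and $k=1$ we have $u=1$ and $u=(1-z)^{-\beta}$, so
$f\in\RR_\alpha$. For $0<k<1$, Lemma \ref{lem:2F1} gives the condition $\beta\le1$.

\emph{Case 2: $a=1\le b<c$.}
Here $u=\Gauss(b,\beta;c;z)$, and Lemma \ref{lem:2F1} gives the condition $\beta\le c$.

\emph{Case 3: $0<a\le b$ and $a<\min\{1,c\}$.}
Put
$$
a_1=a,\quad a_2=\min\{b,\beta\},\quad a_3=\max\{b,\beta\},\quad
c_1=\min\{1,c\},\quad c_2=\max\{1,c\}.
$$
If $u\in\LL$, then $\gamma(u)\le\beta$ holds automatically by Lemma \ref{lem:mass}. So we must show
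that $u\in\LL$ is equivalent to \eqref{eq:crit}. We have $S(\beta)=\Delta(a,b,\beta;c,1)$, and the
sign of $\Delta$ is symmetric in $a_2,a_3$ and in $c_1,c_2$. Hence \eqref{eq:crit} says that
\begin{equation}\label{eq:crit2}
a_2\le c_1,\qquad a_3\le c_1+c_2-a_2,\qquad\Delta(a_1,a_2,a_3;c_1,c_2)\ge0.
\end{equation}

If $a_2>c_1$, then \eqref{eq:crit2} fails, and $u\notin\LL$ by Proposition \ref{prop:nec}.

If $a_2=c_1$, then $u=\Gauss(a_1,a_3;c_2;z)$, which belongs to $\LL$ exactly when $a_3\le c_2$ by
Lemma \ref{lem:2F1}. This is the second condition in \eqref{eq:crit2}. It implies the third,
because $\Delta(a_1,a_2,a_3;c_2,c_1)=1/\Gamma(c_2-a_3)$.

If $a_2<c_1$, then $u\in\LL$ exactly when $a_3\le\tau$, by Proposition \ref{prop:main}(1).
Since $c_1-a_2<1$, parts (2) and (3) of that proposition show that this is equivalent to
\eqref{eq:crit2}.
\end{proof}

When $a\le b<\min\{1,c\}$, Proposition \ref{prop:main} with $(a_1,a_2)=(a,b)$ also gives the
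description of the admissible $\beta$ stated after Theorem \ref{thm:pre}.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Take $\beta=2$ in Theorem \ref{thm:pre}. Case (i) is excluded by hypothesis, and case (ii) cannot
occur. Case (iii) is (II), since $a=1$, $b=c$ gives $z/(1-z)$. In case (iv),
$$
S(2)=\frac1{\Gamma(c-1-b)}-\frac{a(1-b)}{\Gamma(c-b)}=\frac{c-(1+a+b-ab)}{\Gamma(c-b)}.
$$
So \eqref{eq:crit} means that $b\le1$, $c\ge1+b$ and $c\ge1+a+b-ab$. The middle inequality follows
from the other two. Thus case (iv) is (I) with $a<1$. Finally, (I) with $a=1$ is contained in (II).
\end{proof}

\begin{rem}
The proof also gives the representing measure. Let $0<a\le b<1$ and $c\ge1+a+b-ab$.
For $(a_1,a_2,a_3;c_1,c_2)=(a,b,2;c,1)$ we have $u=f'$ and
$H(y)=y[c-2+(1-b)y]/\Gamma(c-b)$. Then \eqref{eq:Cauchy}, \eqref{eq:W} and Lemma \ref{lem:mass} yield
$$
\frac{f''(z)}{f'(z)}=\frac{p}{1-z}
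+M\int_1^\infty\frac{[(1-a)(1-b)x+c-2]\,(x-1)^{c-a-b-2}}{x^c\,|f'(x+i0)|^2}\,\frac{dx}{x-z},
$$
where $p=\max\{1+a+b-c,0\}$ and $M=\Gamma(c)^2/[\Gamma(a)\Gamma(b)\Gamma(c-a)\Gamma(c-b)]$.
The bound $c\ge1+a+b-ab$ says exactly that the linear factor is nonnegative at $x=1$.
\end{rem}

\end{document}
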